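\documentclass[12pt,a4paper]{article}
\usepackage{times}
\usepackage[scale={0.8,0.88},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{model}{Model}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{A Minimax Derivation of Standardization and Variance Partitioning Priors in Latent Gaussian Models}}
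\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Variance partitioning (VP) priors for Latent Gaussian Models standardize each effect and then divide a total variance among the effects, usually through a Dirichlet distribution. The choice of scaling and of Dirichlet concentration has rested mainly on interpretability and simulation. We derive both from a minimax principle. For a class of exponential families that includes the Gaussian, binomial and Poisson, we compute the asymptotic Kullback--Leibler regret of every prior on the variance parameters, including the constant term, in the worst case over all covariance structures with bounded marginal variances. Exactly one prior minimizes this regret. For Gaussian responses with known residual variance and $R^2<1/2$, it is a VP prior with Dirichlet$(1/2,\ldots,1/2)$ proportions. In every family, that VP prior becomes optimal as the signal weakens, and it is within a constant per effect at any signal level. For Gaussian responses we find the minimax prior explicitly at every $R^2$, with known or unknown residual variance. We also prove that expectation scaling is the only standardization based on marginal variances that can attain the minimax value. Geometric mean scaling has unbounded excess regret, whichever prior follows it.
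\end{abstract}

\section{Introduction}\label{sec:intro}

A Latent Gaussian Model (LGM, \citet{RMC}) links a response to a linear predictor
\[
\eta_i=\mu+\sum_{j=1}^J f_j(x_{ij}),\qquad i=1,\ldots,n,
\]
in which each effect $f_j$ is Gaussian with a known covariance structure and an unknown variance parameter $\sigma_j^2$. Linear terms, random intercepts, P-splines and intrinsic Gaussian Markov random fields (IGMRFs) all have this form, and software lets the user combine them freely. A default prior on the variance parameters must therefore serve many designs that its author has never seen.

Which prior to use is an old question. \citet{G06} argued against the Inverse Gamma family and in favour of priors that are flat near zero on the standard deviation scale, and the Penalized Complexity (PC) priors of \citet{S17} share this behaviour. More recent work assigns a joint prior through a total variance and a vector of proportions. Such \emph{variance partitioning} (VP) priors include the Hierarchical Decomposition priors of \citet{F20} and the R2D2 priors of \citet{Z22}. Their predictive behaviour in large models is examined by \citet{Ri26}.

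A VP prior requires two decisions. The first is how to put the effects on a common scale. \citet{SR14} divide each covariance by the geometric mean of its marginal variances. \citet{FV25} use the arithmetic mean, which they call expectation scaling, and prove that the VP parameters then equal expected variance contributions. \citet{AMK26} carry this idea over to additive Gaussian processes. The second decision is the prior on the proportions, for which both of the last two papers use a uniform Dirichlet in their numerical work. These arguments make the parameters easy to interpret. They leave open whether the resulting prior is optimal in any sense, and whether another scaling or concentration would perform better.

Two lines of research bear on this question. The first is the theory of reference priors \citep{B79}. \citet{CB94} proved that, for independent observations from one regular model, Jeffreys' prior is asymptotically least favourable under Kullback--Leibler loss. Reference priors have been derived for particular variance component models \citep{BB92,NK00,KFF19}, but they change with the design, so they do not single out a default. \citet{GY26} compare the risks of priors that are flat in the variance and in the standard deviation, for a single global scale. The second line is optimal design for variance components \citep{AC67,MH88}, which optimizes the layout of a given classification model and does not concern priors.

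In this paper we join the two lines by asking for one prior that is minimax over all designs at once. We obtain an exact formula for the worst-case regret of every prior and show that it has a unique minimizer (Theorem \ref{thm:main}). We identify the minimizer through a sharp information inequality. For weak signals, a standardized effect carries at most half as much information about its standard deviation as the data would carry about the intercept alone, whatever its covariance structure (Theorem \ref{thm:info}). This leads to Dirichlet$(1/2,\ldots,1/2)$ proportions. For Gaussian responses we solve the problem explicitly (Theorem \ref{thm:gauss}) and show that it forces the scaling of \citet{FV25} (Theorem \ref{thm:scaling}). The concentration $1/2$ has a similar role in multinomial coding \citep{XB97} and in universal portfolios \citep{CO96}. To our knowledge it has not been derived for variance proportions.

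Section \ref{sec:background} introduces the model, VP priors and the regret criterion. Section \ref{sec:minimax} gives the results for general exponential families, and Section \ref{sec:gauss} treats Gaussian responses. Section \ref{sec:finite} contains a finite-sample bound, and Section \ref{sec:discussion} discusses the scope of the results. All proofs are in the Supplementary Material that follows the references.

\section{Background}\label{sec:background}

\subsection{Latent Gaussian Models}

\begin{model}[Standardized LGM]\label{mod}
Given $\eta\in\R^n$, the responses $y_1,\ldots,y_n$ are independent with densities $\exp\{\eta_iy_i-b(\eta_i)\}$ with respect to a fixed measure. The function $b$ is finite on $\R$, $b''>0$, and for some constant $C$ we have $|b^{(k)}(t)|\le Ce^{C|t|}$ for $k=1,\ldots,4$. The linear predictor is
\begin{equation}\label{eq:eta}
\eta=\mu\one+\sum_{j=1}^J\sigma_jK_j^{1/2}\xi_j,\qquad \xi_1,\ldots,\xi_J\overset{iid}{\sim}N(0,I_n),
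\end{equation}
where $\mu$ is known. The \emph{design} $\cD=(K_1,\ldots,K_J)$ consists of arbitrary positive semidefinite matrices with $\tr K_j=n$.
\end{model}

Model \ref{mod} covers Gaussian, binomial and Poisson responses with their canonical links. Suppose an effect is specified by a basis $B_j(x)$ and a structure matrix $Q_j$, and let $Q_j^*$ be the covariance of its coefficients at $\sigma_j=1$ after any linear constraints. Then $K_j$ has entries $B_j(x_{ij})^TQ_j^*B_j(x_{lj})/C_j$. The condition $\tr K_j=n$ says that $C_j$ is the scaling constant of \citet{FV25}, computed under the empirical distribution of the covariate. Nothing is assumed about the ranks of the $K_j$ or about confounding between effects.

We write $\sigma=(\sigma_1,\ldots,\sigma_J)$ for the vector of \emph{standard deviations}, $P_\sigma$ for the marginal law of $y$, and $\cI_\cD(\sigma)$ for its Fisher information matrix. We set $\kappa=b''(\mu)$.

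\subsection{Variance partitioning priors}

\begin{definition}[VP priors]
Let $V=\sum_j\sigma_j^2$ and $\omega_j=\sigma_j^2/V$. A VP prior is one under which $V$ and $\omega=(\omega_1,\ldots,\omega_J)$ are independent.
\end{definition}

If $V$ and $\omega$ have densities $\pi_V$ and $\pi_\omega$, a change of variables gives
\begin{equation}\label{eq:jac}
\pi(\sigma)=2^J\,V^{1-J/2}\pi_V(V)\;\pi_\omega(\omega)\prod_{j=1}^J\omega_j^{1/2}.
\end{equation}
We write $\Dir(\alpha)$ for the symmetric Dirichlet distribution. For $v>0$ let
\[
\Theta_v=\{\sigma\in(0,\infty)^J:\ V<v\}.
\]
By Eq.\ (\ref{eq:jac}), the uniform distribution on $\Theta_v$ is the VP prior
\begin{equation}\label{eq:half}
\pi_{1/2}:\qquad \omega\sim\Dir(1/2),\qquad V/v\sim\mathrm{Beta}(J/2,1).
\end{equation}
For a general prior $\pi$ on $[0,\infty)^J$, the symbol $\pi(\sigma)$ denotes the Lebesgue density of its absolutely continuous part.

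\subsection{The notion of design-free regret}\label{sec:regret}

Let $P_\pi=\int P_\sigma\,\pi(d\sigma)$. By the chain rule, $\KL(P_\sigma\|P_\pi)$ is the expected total log score lost by predicting each $y_i$ from its predecessors with the prior $\pi$, compared with knowing $\sigma$. This is the loss on which reference priors are based. We take its worst case over designs.

Fix $v>0$, and call a design \emph{admissible} at $\sigma$ if $\Var(\eta_i)<v$ for every $i$. The average of these variances is $V$, so admissible designs exist exactly when $V<v$.

\begin{definition}[Design-free regret]\label{def:regret}
Let $\Theta\subset\Theta_v$ be nonempty and open. A \emph{belief} is a probability density $\rho$ whose square root is smooth with compact support in $\Theta$. The design-free regret of a prior $\pi$ is
\[
\mathcal R(\pi)=\sup_\rho\ \limsup_{n\to\infty}\left\{\sup_{\cD}\int\KL(P_\sigma\|P_\pi)\rho(\sigma)\,d\sigma-\frac J2\log\frac{n}{2\pi e}\right\},
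\]
where $\cD$ ranges over the designs with $n$ observations that are admissible on the support of $\rho$.
\end{definition}

The subtracted term is the usual price of learning $J$ parameters. A belief may be concentrated arbitrarily close to any point of $\Theta$, so the integral is only a local average. Beliefs are kept away from the boundary, where even in the multinomial model Jeffreys' prior needs a correction \citep{XB97}. Section \ref{sec:finite} gives a bound that involves neither averaging nor a limit.

\section{The minimax prior}\label{sec:minimax}

\subsection{Existence and uniqueness}

\begin{theorem}[Regret of every prior]\label{thm:main}
Consider Model \ref{mod}, with any $J\ge1$ and $v>0$. There is a continuous function $H$ from $\Theta_v$ to the positive definite $J\times J$ matrices, with bounded determinant, such that
\begin{equation}\label{eq:envelope}
\det H(\sigma)=\sup\left\{\det\bigl(\cI_\cD(\sigma)/n\bigr):\ n\ge1,\ \cD\text{ admissible at }\sigma\right\}.
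\end{equation}
For every nonempty open $\Theta\subset\Theta_v$ and every prior $\pi$,
\begin{equation}\label{eq:formula}
\mathcal R(\pi)=\esssup_{\sigma\in\Theta}\ \log\frac{\sqrt{\det H(\sigma)}}{\pi(\sigma)}.
\end{equation}
Hence the minimum of $\mathcal R$ is $\log Z$, where $Z=\int_\Theta\sqrt{\det H}$, and it is attained only by the prior $\pi^*=\sqrt{\det H}/Z$ on $\Theta$. Allowing the prior to depend on $n$ does not lower the minimum.

See the proof in Section \ref{sm:main} of the Supplementary Material.
\end{theorem}

The minimax prior is thus the upper envelope of the unnormalized Jeffreys densities of all designs. At each $\sigma$ it uses the information of a design that is locally D-optimal there, in the sense of \citet{C53} and \citet{KW60}. The \emph{excess regret} of any other prior is
\begin{equation}\label{eq:excess}
\mathcal R(\pi)-\mathcal R(\pi^*)=\log\ \esssup_\Theta\,(\pi^*/\pi).
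\end{equation}

\begin{remark}
Theorem \ref{thm:main} cannot be obtained by applying the expansion of \citet{CB94} to each design. The supremum over designs is inside the limit, and it includes spatial, crossed and confounded structures for which the posterior need not be asymptotically normal or even consistent. We use a localized form of the entropy inequality of \citet{E79}, which \citet{ALPC19} derived from the logarithmic Sobolev inequality. It needs only a bound on the Fisher information.
\end{remark}

\subsection{Standardization and the Dirichlet concentration}

The likelihood of a non-Gaussian LGM is an intractable integral. Nevertheless, the supremum in Eq.\ (\ref{eq:envelope}) can be evaluated sharply for weak signals, and up to a constant factor per effect in general.

\begin{theorem}[Maximal information of a standardized effect]\label{thm:info}
There is a finite $\delta(v)$, depending only on $b$, $\mu$ and $v$, with $\delta(v)=O(\sqrt v)$ as $v\to0$, such that for all $n$, $J$, $\sigma\in\Theta_v$ and designs admissible at $\sigma$,
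\begin{equation}\label{eq:info}
\cI_\cD(\sigma)_{jj}\le e^{\delta(v)}\,\frac{\kappa}{2}\,\tr K_j=e^{\delta(v)}\,\frac{\kappa n}{2},\qquad j=1,\ldots,J.
\end{equation}
The constant $\kappa/2$ is sharp for all effects simultaneously:
\begin{equation}\label{eq:flat}
\left|\log\det H(\sigma)-J\log(\kappa/2)\right|\le J\delta(v)\qquad\text{for all }\sigma\in\Theta_v.
\end{equation}
See the proof in Sections \ref{sm:info} and \ref{sm:sharp} of the Supplementary Material.
\end{theorem}

Eq.\ (\ref{eq:info}) gives the scaling constant a second meaning. Besides measuring the variance contribution of an effect, the trace determines the most information that the effect can carry about its standard deviation. After expectation scaling this maximum is the same for all effects, and for weak signals it is nearly constant in $\sigma$.

\begin{example}[Random intercepts]
The designs that prove sharpness are familiar ones. Give effect $j$ a fraction $\omega_j$ of the observations, and let it be a random intercept on groups of about $1/(\kappa V)$ of them. Each group mean is then shrunk by about one half, and the information matrix is close to $(\kappa n/2)I_J$ when $V$ is small.
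\end{example}

\begin{corollary}\label{cor}
Let $\Theta=\Theta_v$. In every family of Model \ref{mod}, the VP prior $\pi_{1/2}$ has excess regret at most $J\delta(v)$, which vanishes as $v\to0$. For every $v$, the excess regret is infinite for independent Inverse Gamma priors on the $\sigma_j^2$. It is also infinite for every VP prior with $J\ge2$ and $\omega\sim\Dir(\alpha)$, $\alpha>1/2$.
\end{corollary}

Indeed, Eq.\ (\ref{eq:flat}) places $\pi^*/\pi_{1/2}$ between $e^{-J\delta(v)}$ and $e^{J\delta(v)}$. The other densities have essential infimum zero on $\Theta_v$, by Eq.\ (\ref{eq:jac}) in the Dirichlet case, so the claims follow from Eq.\ (\ref{eq:excess}). For $\alpha>1/2$ the loss arises when some effects are nearly absent, and it grows like $(\alpha-\frac12)\sum_j\log(1/\omega_j)$.

\section{Gaussian responses}\label{sec:gauss}

For Gaussian responses no bound on the marginal variances is needed, and the residual variance $\tau$ may be unknown. Write
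\[
y\sim N\Bigl(\mu\one,\ \tau\bigl(I+\textstyle\sum_jw_jK_j\bigr)\Bigr),\qquad w_j=\sigma_j^2/\tau,\qquad W=\sum_jw_j,\qquad R^2=\frac{W}{1+W}.
\]
If $\tau$ is known we rescale so that $\tau=1$, and the parameter is $\theta=\sigma$, of dimension $d=J$. Otherwise it is $\theta=(\sqrt{w_1},\ldots,\sqrt{w_J},\log\tau)$, of dimension $d=J+1$. In this section, $\mathcal R$ is as in Definition \ref{def:regret} with $\theta$ and $d$ in place of $\sigma$ and $J$. Every design is admissible, and $\Theta$ is any nonempty bounded open set on which all $w_j>0$.

\subsection{The explicit solution}

For $\nu\ge0$, let $p_j=p_j(\nu)$ be the positive root of
\begin{equation}\label{eq:p}
\nu p_j(w_j+p_j)=w_j-p_j.
\end{equation}
It decreases from $w_j$ to $0$ as $\nu$ grows. If $\tau$ is known, take the smallest $\nu\ge0$ with $\sum_jp_j\le1$. If $\tau$ is unknown, take the unique $\nu$ with $\sum_jp_j+1/\nu=1$.

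\begin{theorem}[Gaussian minimax prior]\label{thm:gauss}
Eqs.\ (\ref{eq:envelope}) and (\ref{eq:formula}) hold with
\[
\det H(\theta)=\prod_{j=1}^J\frac{1-\nu^2p_j^2}{2}\quad(\tau\text{ known}),\qquad
\det H(\theta)=\frac1{2\nu}\prod_{j=1}^J\frac{1-\nu^2p_j^2}{2}\quad(\tau\text{ unknown}).
\]
In particular, if $\tau$ is known and $R^2\le1/2$, then $\nu=0$ and $\det H=2^{-J}$. For $\Theta=\Theta_v$ with $v\le1$, the unique minimax prior is therefore the VP prior $\pi_{1/2}$. The same statements hold if $\mu$ is unknown and $y$ is replaced by its contrasts, as in the restricted likelihood.

See the proof in Section \ref{sm:gauss} of the Supplementary Material.
\end{theorem}

Independence of $V$ and $\omega$ was not imposed. It comes out of the minimax problem together with the concentration $1/2$. For stronger signals the solution changes. When all $w_j$ are large and $\tau$ is known, $p_j\approx1/J$ and $\pi^*$ is approximately proportional to $\prod_j\sigma_j^{-1}$.

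\begin{example}[The cost of common priors]\label{ex:cost}
Let $\tau=1$, $v\le1$, $\Theta=\Theta_v$ and $J\ge2$. By Eq.\ (\ref{eq:excess}), the excess regret of a VP prior is the sum of a term for $V$ and a term for $\omega$. Hence $\Dir(1/2)$ is the unique best prior on the proportions for \emph{every} prior on $V$ whose own term is finite. The user may elicit the prior on $V$ or $R^2$ and keep this default for $\omega$. The term for $\omega\sim\Dir(\alpha)$ equals
\[
\log\frac{\Gamma(J/2)\,\Gamma(\alpha)^J}{\Gamma(J\alpha)\,\Gamma(1/2)^J}-J\Bigl(\frac12-\alpha\Bigr)\log J\qquad\text{for }\alpha\le\frac12,
\]
and it is infinite for $\alpha>1/2$. Independent PC priors are exponential priors on the $\sigma_j$. With a common rate their excess regret is finite, but it is larger than $0.27J$ for every choice of the rate.
\end{example}

\begin{example}[Unknown residual variance]\label{ex:unknown}
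Let $\Theta$ be given by $W<v<1$ and a bounded interval for $\log\tau$. Take $\log\tau$ uniform, $\omega\sim\Dir(1/2)$, and $W$ with density proportional to $W^{J/2-1}(1-W)^{1/2}$ on $(0,v)$, all independent. This prior has excess regret at most $v^2/\{2(1-v)^2\}$, whatever the number of effects. On the range $R^2<1/4$ the bound is $1/8$. See the proofs for both examples in Section \ref{sm:gauss} of the Supplementary Material.
\end{example}

\subsection{Expectation and geometric mean scaling}

So far the effects have been scaled by their trace. We now allow the scaling to be chosen together with the prior.

\begin{definition}[Scaling rules]
A scaling rule $c$ assigns a positive number to every finite vector $z$ of positive marginal variances. It satisfies $c(1)=1$ and $c(\lambda z)=\lambda c(z)$ for $\lambda>0$, and it is unchanged when $z$ is replaced by several copies of itself.
\end{definition}

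Examples are the arithmetic mean, the geometric mean, the median and the maximum. A user of the pair $(c,\pi)$ divides each $K_j$ by $c(\diag K_j)$ and places the prior $\pi$ on the resulting standard deviations $\sigma_j\sqrt{c(\diag K_j)}$. Let $\mathcal R(c,\pi)$ be the regret of this procedure, with the supremum taken over designs with positive diagonals. The set $\Theta_v$ describes the same models under every rule, namely those in which the linear predictor has average variance below $v$.

\begin{theorem}[Expectation scaling is necessary]\label{thm:scaling}
Let $\tau=1$, $v\le1$ and $\Theta=\Theta_v$. Then $\mathcal R(c,\pi)\ge\mathcal R(\pi_{1/2})$ for every scaling rule and every prior. Equality holds if and only if $c$ is the arithmetic mean and $\pi=\pi_{1/2}$. If $c$ is the geometric mean, then $\mathcal R(c,\pi)=\infty$ for every prior $\pi$.

See the proof in Section \ref{sm:scaling} of the Supplementary Material.
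\end{theorem}

The last statement is driven by effects with very unequal marginal variances. It is compatible with the simulations of \citet{FV25}, which found little difference between the two rules for a first-order random walk, where the two means are close.

\section{Finite-sample results}\label{sec:finite}

The preceding results let $n$ grow with $J$ fixed. The next bound holds for all $n$ and $J$ and at each single $\sigma$, including points at which some effects vanish.

\begin{proposition}\label{prop:finite}
Suppose $b''\le\bar\kappa$, as for Gaussian and binomial responses. Let $\pi$ be the VP prior with $\omega\sim\Dir(1/2)$ and $V\sim(v/J)\chi^2_J$. For every design and every $\sigma$ with $V\le v$,
\[
\KL(P_\sigma\|P_\pi)\le\frac J2\log\Bigl(1+\frac{\bar\kappa nv}{J}\Bigr)+\frac J2.
\]
For Gaussian responses with $\tau=\bar\kappa=1$ and $v\le1$, and for all $n$ and $J$, there is a design on which every distribution $P'$ for $y$ has $\sup_{V\le v}\KL(P_\sigma\|P')$ at least equal to this bound minus $4J$.

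See the proof in Section \ref{sm:finite} of the Supplementary Material.
\end{proposition}

In this Gaussian setting, tailoring the prior to each design can improve the worst-case guarantee by at most four units of log score per effect.

\section{Discussion}\label{sec:discussion}

Standardization and variance partitioning were introduced to make variance parameters interpretable. We have shown that they also solve a decision problem. If one prior must serve all designs, and the signal is measured by the average variance of the linear predictor, then for Gaussian responses with known residual variance and $R^2<1/2$ the answer is unique. It consists of expectation scaling followed by a VP prior with concentration $1/2$. The same prior is optimal in the weak-signal limit for binomial and Poisson responses.

The results have limits. The criterion is a worst case over designs and parameters, and it assumes that the effects follow their Gaussian laws. A user who expects most effects to be absent should prefer a prior that says so. For non-Gaussian responses we assumed a canonical link and a known intercept, and at a fixed signal level we characterized the minimax prior without finding it in closed form. Exact constants when $J$ grows with $n$, and unknown correlation parameters such as a Mat\'ern range, are not treated here.

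\newpage
\appendix
\begin{center}\LARGE\textbf{Supplementary Material}\end{center}

\section{Two bounds on the regret}\label{sm:bounds}

This section serves both Theorem \ref{thm:main} and Theorem \ref{thm:gauss}, so the parameter is written $\theta\in\R^d$. The marginal density $p_\theta(y)$ is positive and continuously differentiable in $\theta$. For a statistic $g$ with $|g(y)|\le C(1+|y|^2)$, the mean $E_\theta g$ is continuously differentiable, with derivative $E_\theta[g\,(\nabla\log p_\theta)^T]$. These facts are standard for Gaussian responses. In Model \ref{mod} they follow by differentiating under the integral over $\xi$ in Eq.\ (\ref{eq:eta}), since convexity of $b$ and the growth condition give dominating functions of the form $Ce^{C|\xi|}$.

Let $h$ denote differential entropy and $\MI$ mutual information. When $\theta\sim\rho$,
\begin{equation}\label{eq:split}
\int\KL(P_\theta\|P_\pi)\rho(\theta)\,d\theta=\MI(\theta;y)+\KL(P_\rho\|P_\pi).
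\end{equation}

\begin{lemma}[Upper bound]\label{lem:upper}
Let $H$ be continuous and positive definite on $\Theta$. Suppose that
\begin{equation}\label{eq:KW}
\tr\{H(\theta)^{-1}\cI_\cD(\theta)\}\le dn
\end{equation}
for all $\theta\in\Theta$, all $n$ and all designs admissible at $\theta$. Then $\mathcal R(\pi)\le\esssup_\Theta\log(\sqrt{\det H}/\pi)$.
\end{lemma}

\begin{proof}
We use the Euclidean form of the logarithmic Sobolev inequality \citep{G75}, after a linear change of variables. If $q$ is a density whose square root is continuously differentiable with compact support, and $M$ is positive definite, then
\begin{equation}\label{eq:LSI}
-h(q)\le\frac12\log\det\frac{M}{2\pi e}+\frac12\left\{\int(\nabla\log q)^TM^{-1}(\nabla\log q)\,q-d\right\}.
\end{equation}

Fix a belief $\rho$. Extend $H$ from a neighbourhood of the support of $\rho$ to a continuous positive definite function on $\R^d$ that equals the identity outside a compact set. Draw $\theta\sim\rho$ and $y\sim P_\theta$, and put $U=\theta+\epsilon\zeta$ with $\zeta$ an independent standard normal vector. Then
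\[
\MI(\theta;y)\le\MI(\theta;y,U)=h(\rho)-h(\theta\mid y,U).
\]
The conditional density $q$ of $\theta$ given $(y,U)$ satisfies
\[
\nabla\log q=\nabla\log p_\theta(y)+a,\qquad a=\nabla\log\rho(\theta)+(U-\theta)/\epsilon^2.
\]

Apply Eq.\ (\ref{eq:LSI}) to $q$ with $M=nH(U)$, and average over $(y,U)$. Let $\ell$ be the largest eigenvalue of $H(\theta)H(U)^{-1}$, so that $H(U)^{-1}\preceq\ell H(\theta)^{-1}$. Since $y$ and $U$ are independent given $\theta$, Eq.\ (\ref{eq:KW}) gives
\[
E\bigl[(\nabla\log p_\theta)^TM^{-1}\nabla\log p_\theta\bigr]\le d\,E\ell .
\]
Also $E[a^TM^{-1}a]=c_\epsilon/n$, where $c_\epsilon<\infty$ depends on neither $n$ nor the design. The triangle inequality in $L^2$ now yields
\[
-h(\theta\mid y,U)\le\frac d2\log\frac n{2\pi e}+\frac12E\log\det H(U)+\frac12\left\{\Bigl(\sqrt{dE\ell}+\sqrt{c_\epsilon/n}\Bigr)^2-d\right\}.
\]
The right side does not involve the design. Let $n\to\infty$ and then $\epsilon\to0$. By bounded convergence, $E\ell\to1$ and $E\log\det H(U)\to E\log\det H(\theta)$.

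Finally, $\KL(P_\rho\|P_\pi)\le\KL(\rho\|\pi)=-h(\rho)-E\log\pi(\theta)$. By Eq.\ (\ref{eq:split}), the limit superior in Definition \ref{def:regret} is at most $\int\rho\log(\sqrt{\det H}/\pi)$, and this is at most the essential supremum.
\end{proof}

Call a design \emph{identifying} if it has a bounded vector statistic whose mean $\bar g(\theta)$ is continuous and has the following property. Whenever $\theta\in\Theta$ and $\bar g(\theta_k)\to\bar g(\theta)$, for any sequence $\theta_k$ in the full parameter space, we have $\theta_k\to\theta$.

Let $Q_t$ be the closed cube of side $t$ centred at $\theta_0$. Call $\theta_0$ \emph{regular} for $\pi$ if $\pi(Q_t)/t^d\to\pi(\theta_0)$ as $t\to0$. By the differentiation theorem for measures, almost every point is regular.

\begin{lemma}[Lower bound]\label{lem:lower}
Let $\theta_0\in\Theta$ be regular for $\pi$. Let $\cD_0$ be an identifying design with $n_0$ observations that is admissible at $\theta_0$, and suppose $\cI_0=\cI_{\cD_0}(\theta_0)$ is nonsingular. Then
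\[
\mathcal R(\pi)\ge\tfrac12\log\det(\cI_0/n_0)-\log\pi(\theta_0).
\]
For priors $\pi_n$ depending on $n$, the regret satisfies this bound with $\pi$ any vague subsequential limit.
\end{lemma}

\begin{proof}
Use $k=\lfloor n/n_0\rfloor$ independent copies of $\cD_0$, and let every $K_j$ be the identity on the remaining observations. This design is admissible on $Q_t$ for small $t$. Fix $\epsilon>0$ and take a belief $\rho$ supported in the interior of $Q_t$ with $h(\rho)\ge d\log t-\epsilon$. We bound the two terms of Eq.\ (\ref{eq:split}).

Let $g$ be the score of $\cD_0$ at $\theta_0$, set to zero where its norm exceeds a large constant, and let $m(\theta)=E_\theta g$. As the constant grows, both $m'(\theta_0)$ and $\Cov_{\theta_0}(g)$ tend to $\cI_0$. Choose the constant so that
\[
\log|\det m'(\theta_0)|-\tfrac12\log\det\Cov_{\theta_0}(g)\ge\tfrac12\log\det\cI_0-\epsilon .
\]
For small $t$, the map $m$ is a diffeomorphism on $Q_t$. Let $\widehat g$ be the average of $g$ over the $k$ copies. The error $m(\theta)-\widehat g$ has second moment matrix $E\Cov_\theta(g)/k$, and Gaussian laws maximize entropy for given second moments. Hence
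\begin{align*}
\MI(\theta;y)&\ge h(m(\theta))-h(m(\theta)\mid\widehat g)\\
&\ge h(\rho)+E\log|\det m'(\theta)|-\tfrac12\log\det\bigl\{2\pi e\,E\Cov_\theta(g)/k\bigr\}\\
&\ge d\log t+\frac d2\log\frac n{2\pi e}+\tfrac12\log\det(\cI_0/n_0)-4\epsilon,
\end{align*}
where the last line holds for small $t$ and large $n$, by continuity.

For the second term, use the identifying statistic. The images under $\bar g$ of the support of $\rho$ and of the complement of $Q_t$ are at some distance $\gamma>0$, by compactness and the identifying property. Let $E_n$ be the event that the average of the statistic over the $k$ copies lies within $\gamma/2$ of the first image. Chebyshev's inequality holds uniformly in $\theta$, because the statistic is bounded. It gives $P_\rho(E_n)\to1$ and $P_\pi(E_n)\le\pi(Q_t)+o(1)$. Reducing the data to the indicator of $E_n$, we obtain
\[
\liminf_n\KL(P_\rho\|P_\pi)\ge-\log\pi(Q_t).
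\]
Add the two bounds, and let $t\to0$ and then $\epsilon\to0$. If $\pi_n\to\pi$ vaguely along a subsequence, then $\limsup\pi_n(Q_t)\le\pi(Q_t)$ along it, and the same argument applies.
\end{proof}

\section{Proof of Eq.\ (\ref{eq:info})}\label{sm:info}

It is convenient to absorb the variances into the matrices. A \emph{block} of size $m$ is a list of positive semidefinite $m\times m$ matrices $M_1,\ldots,M_J$ whose sum has all diagonal entries below $v$. Consider the model with $\eta=\mu\one+\sum_js_jM_j^{1/2}\xi_j$. Let $mF$ be its Fisher information for $s$ at $s=(1,\ldots,1)$, and let $w_j=\tr M_j/m$.

A design admissible at $\sigma$ gives the block $M_j=\sigma_j^2K_j$, for which
\begin{equation}\label{eq:block}
w_j=\sigma_j^2,\qquad F=\diag(\sigma)\,\cI_\cD(\sigma)\,\diag(\sigma)/n.
\end{equation}
Every block with all $w_j>0$ arises in this way. Eq.\ (\ref{eq:info}) therefore follows from the next lemma. Below, $C$ denotes constants that depend only on $b$, $\mu$ and an upper bound for $v$.

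\begin{lemma}\label{lem:info}
Every block satisfies $F_{jj}\le(1+C\sqrt v)\,\kappa w_j/2$.
\end{lemma}

\begin{proof}
We write the score as a conditional expectation in three ways and combine them. The first two correspond to the centred and non-centred parametrizations \citep{PRS07}.

Put $M=M_j$, $\xi=\xi_j$, $r=y-b'(\eta)$ and $\Delta=\diag\{b''(\eta_i)\}$. Let $L$ be the conditional density of $y$ given $\eta$. For fixed $y$, let $E'$ denote integration over $\xi_1,\ldots,\xi_J$. At $s=(1,\ldots,1)$,
\[
\partial_{s_j}p(y)=E'[\xi^TM^{1/2}r\,L],\qquad\nabla_\xi L=M^{1/2}r\,L.
\]
Let $G$ be symmetric and commute with $M$. Gaussian integration by parts, applied to the vector fields $G\xi L$ and $GM^{1/2}rL$, gives
\begin{equation}\label{eq:three}
E'\bigl[(\xi^TG\xi-\tr G)L\bigr]=E'\bigl[\xi^TGM^{1/2}r\,L\bigr]=E'\bigl[\{r^TGMr-\tr(GM\Delta)\}L\bigr].
\end{equation}
With $X=\kappa M$, split the identity matrix as $G_1+G_2+G_3$, where
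\[
G_1=X^2(I+X)^{-2},\qquad G_2=2X(I+X)^{-2},\qquad G_3=(I+X)^{-2}.
\]
Put $a=M^{1/2}G_2\xi$ and $N=G_3M$, and define
\[
T_1=\xi^TG_1\xi-\tr G_1,\qquad T_2=a^Tr,\qquad T_3=r^TNr-\tr(N\Delta).
\]
By Eq.\ (\ref{eq:three}), the score equals $E[T_1+T_2+T_3\mid y]$. Hence $mF_{jj}\le E(T_1+T_2+T_3)^2$.

Given $\xi_1,\ldots,\xi_J$, the $r_i$ are independent and centred, with higher cumulants $b^{(k)}(\eta_i)$. So $T_1$ is uncorrelated with $T_2$ and $T_3$, and
\begin{align*}
ET_1^2&=2\tr G_1^2, &
ET_3^2&=2\sum_{i,l}N_{il}^2E[b''(\eta_i)b''(\eta_l)]+\sum_iN_{ii}^2Eb^{(4)}(\eta_i),\\
ET_2^2&=\sum_iE[a_i^2b''(\eta_i)], &
ET_2T_3&=\sum_iN_{ii}E[a_ib'''(\eta_i)].
\end{align*}
Each $\eta_i$ is normal with mean $\mu$ and variance below $v$. The growth condition gives $\|b''(\eta_i)-\kappa\|_{L^2}\le C\sqrt v$, and $\|b^{(k)}(\eta_i)\|_{L^2}\le C$ for $k=3,4$. Moreover $a_i$ is centred normal with $Ea_i^2\le M_{ii}$, and $0\le N_{ii}\le M_{ii}<v$. By the Cauchy--Schwarz inequality,
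\[
mF_{jj}\le(1+C\sqrt v)\tr\bigl(2G_1^2+XG_2^2+2X^2G_3^2\bigr)+C\sqrt v\,\tr M.
\]
An eigenvalue $x$ of $X$ contributes
\[
\frac{2x^4+4x^3+2x^2}{(1+x)^4}=\frac{2x^2}{(1+x)^2}\le\frac x2
\]
to the first trace. That trace is thus at most $\kappa\tr M/2$, and $\tr M=mw_j$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sm:main}

\emph{Step 1: a convex set.} Let $\cG$ be the closure of the set of pairs $(F,w)$ over all blocks of all sizes. It is compact by Lemma \ref{lem:info}. A direct sum of blocks is a block, and its pair is the average of their pairs, weighted by size. Hence $\cG$ is convex. Let $\cW=\{w\in(0,\infty)^J:\sum_jw_j<v\}$ and $\cG(w)=\{F:(F,w)\in\cG\}$.

\emph{Step 2: twin blocks.} A \emph{twin block} for effect $j$ with variance $V\in(0,v)$ has two observations, $M_j=V\one\one^T$, and all other matrices zero. Let $\phi(\eta)=E[\arctan y_1\mid\eta]$. Then $\phi'(\eta)=\Cov(\arctan y_1,y_1\mid\eta)>0$. The bounded statistic $\prod_{i=1}^2\{\arctan y_i-\phi(\mu)\}$ has mean
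\begin{equation}\label{eq:twin}
E\bigl[\{\phi(\mu+s_j\sqrt V\xi)-\phi(\mu)\}^2\bigr],\qquad\xi\sim N(0,1).
\end{equation}
This mean is continuous and strictly increasing in $s_j\in[0,\infty)$. Its derivative at $s_j=1$ is positive and continuous in $V$. By the Cram\'er--Rao inequality, $F_{jj}$ is at least a positive continuous function of $V>0$.

Given $w\in\cW$, put $V=\sum_jw_j$ and combine the $J$ twin blocks with weights $w_j/V$. This shows that $\cG(w)$ contains a positive definite matrix.

\emph{Step 3: the matrix $H$.} The function $\log\det$ is strictly concave, so it has a unique maximizer $F^*(w)$ on the compact convex set $\cG(w)$. Differentiating from $F^*(w)$ towards any $F\in\cG(w)$, as in \citet{KW60}, gives
\[
\tr\{F^*(w)^{-1}F\}\le J.
\]
Since $\cG$ is convex, $\log\det F^*(w)$ is concave in $w$. It is finite on the open convex set $\cW$, hence continuous. If $w_k\to w$, every limit point of $F^*(w_k)$ lies in $\cG(w)$ and has the maximal determinant, so it equals $F^*(w)$. Thus $F^*$ is continuous. Define
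\[
H(\sigma)=\diag(\sigma)^{-1}F^*(\sigma_1^2,\ldots,\sigma_J^2)\diag(\sigma)^{-1}.
\]
By Eq.\ (\ref{eq:block}), $H$ satisfies Eq.\ (\ref{eq:KW}), and $\det H$ is at least the supremum in Eq.\ (\ref{eq:envelope}). Lemma \ref{lem:info} and Hadamard's inequality give
\begin{equation}\label{eq:hadamard}
\det H(\sigma)\le\{(1+C\sqrt v)\kappa/2\}^J.
\end{equation}

\emph{Step 4: identifying designs approach $H$.} Fix $\sigma\in\Theta_v$ and let $w_j=\sigma_j^2$. There are blocks whose pairs $(F',w')$ are arbitrarily close to $(F^*(w),w)$. Adding one twin block for each effect to many copies of such a block changes its pair arbitrarily little. We may therefore assume that the block contains these twin blocks.

Fix a small rational $\lambda>0$. Once $w'$ is close enough to $w$, the vector $w''=w+(1-\lambda)(w-w')/\lambda$ lies in $\cW$. The scalars $M_j=w_j''$ then form a block of size one. Combine copies of the two blocks so that they hold fractions $1-\lambda$ and $\lambda$ of the observations. The result has exactly the vector $w$, and its information matrix differs from $F'$ by $O(\lambda)$.

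We have obtained designs, admissible at $\sigma$, whose information per observation is arbitrarily close to $H(\sigma)$. This proves Eq.\ (\ref{eq:envelope}). These designs are identifying, because by Eq.\ (\ref{eq:twin}) the mean of the $j$th twin statistic is a continuous strictly increasing function of the $j$th standard deviation alone.

\emph{Step 5: conclusion.} Lemmas \ref{lem:upper} and \ref{lem:lower} give Eq.\ (\ref{eq:formula}). It follows that $\pi\ge e^{-\mathcal R(\pi)}\sqrt{\det H}$ almost everywhere on $\Theta$. Integrating gives $\mathcal R(\pi)\ge\log Z$. Equality forces $\pi\ge\pi^*$ almost everywhere, and hence $\pi=\pi^*$. A sequence of priors has a vague subsequential limit of mass at most one, so the last part of Lemma \ref{lem:lower} gives the bound $\log Z$ for such sequences too. \qed

\section{Proof of Eq.\ (\ref{eq:flat})}\label{sm:sharp}

The upper bound is Eq.\ (\ref{eq:hadamard}). For the lower bound, fix $\sigma\in\Theta_v$, with total variance $V$. It suffices to find a block with a single effect, of variance $V$ at each observation, whose information per observation is at least $e^{-\delta(v)}\kappa V/2$. Combining $J$ such blocks with weights $\omega_j$ gives a diagonal element of $\cG(\sigma_1^2,\ldots,\sigma_J^2)$ with entries at least $e^{-\delta(v)}\kappa\sigma_j^2/2$. Hence $\det H(\sigma)\ge(e^{-\delta(v)}\kappa/2)^J$.

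Suppose first that $V\le1$. Let $m=\lceil1/(\kappa V)\rceil$ observations share the predictor $\eta=\mu+s\sqrt V\xi$, so that $m\kappa V=1+O(V)$. Put
\[
Y=(m\kappa)^{-1/2}\sum_{i=1}^m\{y_i-b'(\mu)\}.
\]
Given $\xi$, the first four cumulants of $Y$ are
\[
\sqrt{m/\kappa}\,\{b'(\eta)-b'(\mu)\},\qquad\frac{b''(\eta)}{\kappa},\qquad\frac{b'''(\eta)}{m^{1/2}\kappa^{3/2}},\qquad\frac{b^{(4)}(\eta)}{m\kappa^2}.
\]
At $s=1$ they equal $\xi,1,0,0$, and the $s$-derivatives of the first two equal $\xi$ and $0$, all up to errors bounded by $C\sqrt Ve^{C|\xi|}$. Integrating over $\xi$ gives
\[
EY^2=2+O(\sqrt V),\qquad EY^4=12+O(\sqrt V),\qquad\partial_sEY^2=2+O(\sqrt V).
\]
By the Cram\'er--Rao inequality, the information in the block is at least $(\partial_sEY^2)^2/\Var(Y^2)=\frac12-O(\sqrt V)$. Per observation it is at least $(1-C\sqrt V)\kappa V/2$.

Choose $v_0\le1$ with $C\sqrt{v_0}\le1/2$. The bound just proved covers $V\le v_0$, and gives $\delta(v)=O(\sqrt v)$ for $v\le v_0$. For $v_0<V<v$, use the twin blocks of Section \ref{sm:main}, whose information is bounded away from zero on this range. This gives a finite $\delta(v)$ for every $v$. \qed

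\section{Proof of Theorem \ref{thm:gauss} and of Examples \ref{ex:cost} and \ref{ex:unknown}}\label{sm:gauss}

Put
\[
\Sigma=I+\sum_jw_jK_j,\qquad A_j=w_j\Sigma^{-1/2}K_j\Sigma^{-1/2},\qquad S=\sum_jA_j=I-\Sigma^{-1}.
\]
The matrix $2\cI_\cD$ is the Gram matrix, for the trace inner product, of the matrices $2A_j/\sqrt{w_j}$, together with $I$ when $\tau$ is unknown. Standardization enters through the identity $\tr(A_j\Sigma)=nw_j$.

Let $s_j=w_j/(w_j+p_j)$. Eq.\ (\ref{eq:p}) and the choice of $\nu$ give
\begin{equation}\label{eq:lagrange}
2s_j-1=\nu p_j,\qquad\nu\Bigl(1-\sum_jp_j\Bigr)=d-J.
\end{equation}

\emph{Step 1: the candidate.} Suppose that $K_j=\Pi_j/p_j$, where the $\Pi_j$ are mutually orthogonal projections of ranks $np_j$. Then $A_j=s_j\Pi_j$. The information per observation has the nonzero entries
\[
H_{jj}=2p_js_j^2/w_j=2s_j(1-s_j),\qquad H_{j0}=H_{0j}=p_js_j/\sqrt{w_j},\qquad H_{00}=1/2,
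\]
where the index $0$ refers to $\log\tau$ and is absent if $\tau$ is known. We take these formulas as the definition of $H$, whether or not the $np_j$ are integers.

We have $2s_j(1-s_j)=(1-\nu^2p_j^2)/2$. When $\tau$ is unknown, the Schur complement for the index $0$ is $(1-\sum_jp_j)/2=1/(2\nu)$. Thus $H$ is positive definite with the stated determinant. It is continuous, because the functions defining $\nu$ are continuous in $(w,\nu)$ and strictly decreasing in $\nu$.

\emph{Step 2: no design does better.} Consider the linear combinations
\[
E_j=\frac{A_j}{s_j\sqrt{p_j}}\quad(j=1,\ldots,J),\qquad E_0=\sqrt\nu\Bigl(I-\sum_j\frac{A_j}{s_j}\Bigr),
\]
where $E_0$ is used as a basis element only if $\tau$ is unknown. For the candidate, these $d$ matrices are orthonormal for the inner product $\tr(\cdot\,\cdot)/n$. The change of basis therefore turns $2H$ into the identity. For any design, $\tr(H^{-1}\cI_\cD)$ is consequently the sum of their squared Frobenius norms. In both cases it is at most $\sum_{j=0}^J\tr E_j^2$.

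The $A_j$ need not commute, but $\tr(A_jA_l)\ge0$. Using $2/(s_js_l)\le s_j^{-2}+s_l^{-2}$, we get
\[
\tr A_j^2\le\tr(A_jS),\qquad\sum_{j,l}\frac{\tr(A_jA_l)}{s_js_l}\le\sum_j\frac{\tr(A_jS)}{s_j^2}.
\]
Expanding $\tr E_0^2$ and using Eq.\ (\ref{eq:lagrange}),
\begin{align*}
\sum_{j=0}^J\tr E_j^2&\le\nu n+\sum_{j=1}^J\left\{\frac{1+\nu p_j}{s_j^2p_j}\tr(A_jS)-\frac{2\nu}{s_j}\tr A_j\right\}\\
&=\nu n+\sum_{j=1}^J\frac2{s_jp_j}\tr\bigl[A_j\{S-(2s_j-1)I\}\bigr].
\end{align*}
The inequality of arithmetic and geometric means, applied to the eigenvalues of $\Sigma$, gives
\[
S-(2s_j-1)I=2(1-s_j)I-\Sigma^{-1}\preceq(1-s_j)^2\Sigma.
\]
Since $\tr(A_j\Sigma)=nw_j$ and $(1-s_j)w_j=s_jp_j$, the $j$th summand is at most $2n(1-s_j)=n(1-\nu p_j)$. The total is at most $n\{J+\nu(1-\sum_jp_j)\}=nd$. This is Eq.\ (\ref{eq:KW}), and it implies $\det(\cI_\cD/n)\le\det H$.

\emph{Step 3: stationary designs approach the candidate.} In $\R^{n_0}$, let $\Pi_1,\ldots,\Pi_J$ project onto disjoint sets of sine--cosine pairs at nonzero Fourier frequencies. Choose their ranks $r_j$ so that $r_j/n_0\to p_j$ and $\sum_jr_j\le n_0-2$. Then $K_j=(n_0/r_j)\Pi_j$ has unit diagonal, $K_j\one=0$, and the information per observation tends to $H$ as $n_0\to\infty$.

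Take one unit vector in the range of each $\Pi_j$, and one orthogonal to all these ranges and to $\one$. The corresponding coordinates of $y$ are centred normal, with variances $\tau(1+w_jn_0/r_j)$ and $\tau$. The probability that a coordinate lies in $[-1,1]$ is a continuous strictly decreasing function of its variance. So the design is identifying.

This proves Eq.\ (\ref{eq:envelope}), and Lemmas \ref{lem:upper} and \ref{lem:lower} give Eq.\ (\ref{eq:formula}). Uniqueness follows as in Step 5 of Section \ref{sm:main}.

Passing to contrasts can only reduce the Fisher information, so Step 2 remains valid. For the lower bound, apply Lemma \ref{lem:lower} to the contrasts within each copy of the design. Since $K_j\one=0$, this discards one pure noise coordinate out of $n_0$, which does not affect the limit $H$. \qed

\medskip
\emph{Example \ref{ex:cost}.} The ratio $\pi^*/\pi$ is a product of a function of $V$ and a function of $\omega$, so its essential supremum factorizes. For $\Dir(\alpha)$ the second factor is a constant times $\prod_j\omega_j^{1/2-\alpha}$. It is largest at $\omega_j=1/J$ if $\alpha\le1/2$, and unbounded otherwise.

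For exponential priors with rate $\lambda$, the excess regret is $-\log|\Theta_v|-J\log\lambda+\lambda\sqrt{Jv}$, which is smallest at $\lambda=\sqrt{J/v}$. The volume satisfies
\[
|\Theta_v|=\frac{(\pi v/4)^{J/2}}{\Gamma(J/2+1)}\le\Bigl(\frac{\pi ev}{2J}\Bigr)^{J/2}.
\]
The excess regret is therefore at least $J\{1-\frac12\log(\pi e/2)\}>0.27J$.

\medskip
\emph{Example \ref{ex:unknown}.} With $t_j=w_j-p_j\ge0$, we have
\[
2^{J+1}\det H=\Bigl(1-W+\sum_jt_j\Bigr)\prod_j\left\{1-\frac{t_j^2}{(w_j+p_j)^2}\right\}.
\]
This is at least $1-W$, which is the value approached by projection designs with rank proportions $w_j$. On the other hand, $\log(1+x)\le x$ and $p_j\le w_j$ give
\[
\log\frac{2^{J+1}\det H}{1-W}\le\sum_j\left(\frac{t_j}{1-W}-\frac{t_j^2}{4w_j^2}\right)\le\frac{\sum_jw_j^2}{(1-W)^2}\le\frac{v^2}{(1-v)^2}.
\]
By Eq.\ (\ref{eq:jac}), the stated prior has density proportional to $\sqrt{1-W}$ in $\theta$. The bound follows from Eq.\ (\ref{eq:excess}).

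\section{Proof of Theorem \ref{thm:scaling}}\label{sm:scaling}

Let $z$ be a positive vector of length $L$ with arithmetic mean one. Put $\gamma=c(z)$ and $a_l=\sqrt{z_l}$. Take Fourier projections $\Pi_j$ of ranks $r_j$ in $\R^{n_1}$, as in Section \ref{sm:gauss}, and set
\[
K_j=\frac{n_1L}{r_j}\,\Pi_j\otimes\frac{aa^T}{L}.
\]
The diagonal of $K_j$ consists of $n_1$ copies of $z$. On this design, and on any number of copies of it, the pair $(c,\pi)$ induces a prior on $\sigma$ with density $\gamma^{J/2}\pi(\sqrt\gamma\,\sigma)$.

The $K_j$ are multiples of mutually orthogonal projections, so the design is identifying as before. Their rank proportions can approach any positive vector $p$ with $\sum_jp_j\le1/L$. Apply the proof of Lemma \ref{lem:lower} along multiples of $n_1L$. For almost every $\sigma\in\Theta_v$ and every such $p$,
\begin{equation}\label{eq:profile}
\mathcal R(c,\pi)\ge\frac12\sum_{j=1}^J\log\frac{2p_j\sigma_j^2}{(p_j+\sigma_j^2)^2}-\log\bigl\{\gamma^{J/2}\pi(\sqrt\gamma\,\sigma)\bigr\}.
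\end{equation}

First take $z=1$ and $p_j=\sigma_j^2$, which is allowed because $v\le1$. Then $\gamma=1$, and Eq.\ (\ref{eq:profile}) gives $\mathcal R(c,\pi)\ge\mathcal R(\pi)\ge\mathcal R(\pi_{1/2})$. Equality throughout requires $\pi=\pi_{1/2}$.

Assume that equality holds, and take any $z$. If $\gamma>1$, the induced density vanishes on the set $\{v/\gamma<V<v\}$, and Eq.\ (\ref{eq:profile}) gives $\mathcal R(c,\pi)=\infty$. If $\gamma<1$, take $V<\min(v,1/L)$ and $p_j=\sigma_j^2$. Then Eq.\ (\ref{eq:profile}) gives $\mathcal R(c,\pi)\ge\mathcal R(\pi_{1/2})-\frac J2\log\gamma$. Both cases contradict equality, so $\gamma=1$. By homogeneity, $c$ is the arithmetic mean. Conversely, the arithmetic mean together with $\pi_{1/2}$ attains the bound by Theorem \ref{thm:gauss}.

Finally, let $c$ be the geometric mean and $z=(2-\epsilon,\epsilon)$. Then $\gamma=\sqrt{\epsilon(2-\epsilon)}$ takes every value in $(0,1]$. Fix $p_j=1/(2J)$ and a closed cube $Q\subset\Theta_v$. On $Q$, the first term of Eq.\ (\ref{eq:profile}) is bounded below, and it does not depend on $\gamma$. If $\mathcal R(c,\pi)$ were finite, integrating the induced density over $Q$ would give a constant $c_0>0$ with
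\[
\pi(\sqrt\gamma\,Q)\ge c_0\qquad\text{for all }\gamma\in(0,1].
\]
Infinitely many of the sets $\sqrt\gamma\,Q$ are pairwise disjoint, which is impossible for a probability measure. \qed

\section{Proof of Proposition \ref{prop:finite}}\label{sm:finite}

The upper bound uses the usual variational argument for Bayesian log loss; see for example \citet{KN05}. Eq.\ (\ref{eq:eta}) defines $P_{\sigma'}$ for all $\sigma'\in\R^J$, and this law does not depend on the signs of the coordinates. The stated prior therefore gives the same mixture as $\sigma'\sim N(0,(v/J)I_J)$, which we also call $\pi$.

For one response, the divergence between natural parameters $\eta_i$ and $\eta_i'$ is at most $\bar\kappa(\eta_i-\eta_i')^2/2$. Use the same $\xi_1,\ldots,\xi_J$ for $\sigma$ and $\sigma'$. Convexity of the divergence and $\tr K_j=n$ give
\[
\KL(P_\sigma\|P_{\sigma'})\le\frac{\bar\kappa}2E|\eta-\eta'|^2=\frac{\bar\kappa n}2|\sigma-\sigma'|^2.
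\]
By Jensen's inequality, $\KL(P_\sigma\|P_\pi)\le\int\KL(P_\sigma\|P_{\sigma'})\,q(d\sigma')+\KL(q\|\pi)$ for any distribution $q$. Take $q$ proportional to $\exp(-\bar\kappa n|\sigma-\sigma'|^2/2)\,\pi(d\sigma')$, and put $x=\bar\kappa nv/J$. Then
\[
\KL(P_\sigma\|P_\pi)\le-\log\int e^{-\bar\kappa n|\sigma-\sigma'|^2/2}\,\pi(d\sigma')=\frac J2\log(1+x)+\frac{\bar\kappa nV}{2(1+x)}.
\]
The last term is at most $J/2$.

For the lower bound, $x=nv/J$. If $x<1$, the claimed lower bound is negative and there is nothing to prove. Otherwise let $r=\lfloor x\rfloor$, so that $r\ge(1+x)/3$ and $Jr\le n$. Take $K_j=(n/r)\Pi_j$ with mutually orthogonal projections of rank $r$. Draw $t_1,\ldots,t_J$ independently and uniformly from $[0,1]$, and set $\sigma_j^2=t_jr/n$. Then $V\le v$.

The statistic $|\Pi_j(y-\mu\one)|^2/r-1$ is unbiased for $t_j$, with variance $2(1+t_j)^2/r\le8/r$. By the maximum entropy bound, every distribution $P'$ satisfies
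\[
\sup_{V\le v}\KL(P_\sigma\|P')\ge\MI(t;y)\ge\frac J2\log\frac r{16\pi e}\ge\frac J2\log(1+x)-\frac J2\log(48\pi e).
\]
Since $\frac12+\frac12\log(48\pi e)<4$, the result follows. \qed

\end{document}
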